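# A note on the analyticity of AdS scalar graphs with any number of loops

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that scalar four-point graphs in AdS$_{d+1}$, of arbitrary topology and loop order, are free of non-analytic terms in every channel. An infrared finite graph is a finite sum of terms $u^{\tau/2}(\ln u)^pF(u,v)$, two for the pairs of external legs and one for each cut with two connected sides. Each $F$ is holomorphic in the whole domain of the operator product expansion. Ultraviolet divergent graphs are included through analytic renormalization. When the twists $\tau$ exceed $d-2$, we also prove that the graph has a convergent conformal block expansion.

---

Graphs in AdS$_{d+1}$ supply the perturbative expansion of conformal correlation functions in the AdS/CFT correspondence [1]. A graph with four scalar legs of dimensions $\Delta_1,\dots,\Delta_4$ has the form

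$$
W=\frac{1}{|x_{12}|^{\Delta_1+\Delta_2}|x_{34}|^{\Delta_3+\Delta_4}}\left(\frac{|x_{24}|}{|x_{14}|}\right)^{\Delta_{12}}\left(\frac{|x_{14}|}{|x_{13}|}\right)^{\Delta_{34}}\mathcal G(u,v), \tag{1}
$$

where $\Delta_{ij}=\Delta_i-\Delta_j$ and the biharmonic ratios are

$$
u=\frac{x_{12}^2x_{34}^2}{x_{13}^2x_{24}^2}=z\bar z,\qquad v=\frac{x_{14}^2x_{23}^2}{x_{13}^2x_{24}^2}=(1-z)(1-\bar z). \tag{2}
$$

We also use the radial variables $\rho,\bar\rho$ of [2]. The map $z=4\rho/(1+\rho)^2$ takes the unit disc onto $\mathbf C\setminus[1,\infty)$.

If $W$ is to be matched with an operator product expansion (OPE) in the channel (12)(34), then $\mathcal G$ must be built from power series in $u$ and $1-v$, multiplied by powers and logarithms of $u$. Hoffmann, Petkou and Rühl [3] established this for the tree-level exchange graph in the crossed channel, where it results from cancellations among generalized hypergeometric functions. (Their labels 2 and 3 are interchanged relative to ours.)

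Much has been learned since. The conformal block decompositions of exchange graphs are known [4]. The critical exponents of the box graph were found by a singularity analysis in [5], and one-loop graphs were studied by Mellin and bootstrap methods in [6]. Yuan [7] spelled out the rule that only cuts with two connected sides should matter. He conjectured all-loop rules for Mellin poles, on the evidence of graphs with up to two loops and of iterated bubbles. The unitarity methods of [8] relate cuts to the exchanged operators, and were worked out at one loop and for the double ladder. For arbitrary graphs one has conformal covariance [9], as well as parametric representations and ultraviolet power counting [10].

To our knowledge, however, neither the analyticity nor the cutting rule has been proved for a general graph. The convergence theorem of [2] rests on unitarity, which a single graph does not have. The all-orders theorem of [11] concerns $\phi^4$ theory in flat space. In this letter we give a proof for all infrared finite scalar graphs, without evaluating any of them.

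Let $d\ge2$ be an integer. Take a connected graph with a set $V$ of bulk vertices, internal lines $e$, and legs attached at $w_1,\dots,w_4\in V$, which need not be distinct. Lines joining a vertex to itself give constant factors and are omitted. All dimensions are real and larger than $\frac d2-1$. In Poincaré coordinates $X=(y_0,y)$, and up to normalization,

$$
W=\int\prod_{w\in V}dX_w\,\prod_e\sigma_e^{-\Delta_e}g_e(\sigma_e^{-2})\prod_{i=1}^4K_i(X_{w_i}),\qquad K_i=\left(\frac{y_0}{y_0^2+(y-x_i)^2}\right)^{\Delta_i}. \tag{3}
$$

Here $\sigma_e$ is the hyperbolic cosine of the distance between the ends of $e$, and

$$
g_e(\xi)=(1-\xi)^{\lambda_e}\,{}_2F_1\!\left(\tfrac{\Delta_e}2,\tfrac{\Delta_e+1}2;\Delta_e-\tfrac d2+1;\xi\right). \tag{4}
$$

At $\lambda_e=0$ this gives the bulk-to-bulk propagator. The $\lambda_e$ are AdS invariant ultraviolet regulators.

We call the graph *infrared finite* if the integral $I$, obtained from (3) by setting all $g_e=1$, converges at separated points. A sufficient condition, proved at the end, is that every non-empty $S\subset V$ obeys

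$$
\Delta(S)>d,\qquad\text{and}\qquad \Delta(S)>2\Delta_i\ \text{ if } w_i\in S. \tag{5}
$$

Here $\Delta(S)$ is the total dimension of the lines and legs leaving $S$. For a single field with $\Delta>d/2$, this excludes only one-point subgraphs and self-energy insertions on the legs.

We shall see that $W$ is meromorphic in $\lambda$. If it diverges at $\lambda=0$, we define its renormalized value following Speer [12]. This is the constant term of the iterated Laurent expansion, averaged over the orderings of the $\lambda_e$.

A *cut* is a subset $U\subset V$, thought of as the side containing $x_1$ and $x_2$. Its weight is the total dimension that it severs,

$$
\tau_U=\sum_{e\ \text{leaving}\ U}\Delta_e+\sum_{i\le2,\ w_i\notin U}\Delta_i+\sum_{i\ge3,\ w_i\in U}\Delta_i . \tag{6}
$$

The following cuts are called *admissible*:

- $U=\emptyset$ and $U=V$, with weights $\Delta_1+\Delta_2$ and $\Delta_3+\Delta_4$;
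- every $U$ that contains $w_1,w_2$ but neither $w_3$ nor $w_4$, and for which both $U$ and $V\setminus U$ are connected.

List the admissible cuts by increasing weight, breaking ties arbitrarily. Let $p_U$ be the number of cuts $U'$ that precede $U$ and have $\tau_U-\tau_{U'}\in2\mathbf N_0$. Finally, let $\Omega$ be the set of all $(u,v)$ given by independent $z,\bar z\in\mathbf C\setminus[1,\infty)$. Holomorphic functions on $\Omega$ are the same as symmetric holomorphic functions on the bidisc $|\rho|,|\bar\rho|<1$.

Our results hold for every infrared finite graph, whether convergent or renormalized, with no genericity assumption on the dimensions.

**(A)** *There are functions $F_U$, holomorphic in $\Omega$, such that*

$$
\mathcal G(u,v)=\sum_{U\ \rm admissible}u^{\tau_U/2}\,(\ln u)^{p_U}\,F_U(u,v). \tag{7}
$$

*Moreover, $F_U=0$ if $p_U>|V|$.*

**(B)** *If all admissible weights exceed $d-2$, then $\mathcal G$ has an expansion in conformal blocks $G_{\Delta,\ell}$,*

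$$
\mathcal G=\sum_{U\ \rm admissible}\ \sum_{n,\ell=0}^\infty\ \sum_{k=0}^{p_U}c_{Un\ell k}\;\partial_\Delta^kG_{\Delta,\ell}\Big|_{\Delta=\tau_U+2n+\ell}, \tag{8}
$$

*which converges absolutely and locally uniformly for $0<|\rho|,|\bar\rho|<1$.*

The other channels follow by relabeling. The hypothesis of (B) can fail only for a cut through a single line.

The expansion of each $F_U$ in $u^n(1-v)^m$, $n,m\in\mathbf N_0$, converges for $|u|<1$, $|1-v|<1$. Indeed, $z=1/s$ with $0<s\le1$ would require $1=us(1-s)+(1-v)s$, which is impossible there.

As an illustration, take equal external dimensions $\tilde\Delta$. The exchange graph in the crossed channel has only the admissible cuts $\emptyset$ and $V$. Hence $\mathcal G=u^{\tilde\Delta}(F_\emptyset+F_V\ln u)$, which is the result of [3]. In the direct channel a third cut gives the power $u^{\Delta/2}$, and no cut gives its shadow. A box with all dimensions equal has at most $\ln^2u$ if its legs are in the cyclic order 1234, and at most $\ln u$ in the order 1324.

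We now turn to the proof. Until further notice the $\mathrm{Re}\,\lambda_e$ are large, so that each $g_e$ is bounded on $[0,1)$ as well as holomorphic in $\mathbf C\setminus[1,\infty)$. As in Hamiltonian perturbation theory in AdS [13], we single out the global time $t$. Put $(y_0,y)=e^t(1/\gamma,b)$, with $|b|<1$ and $\gamma=(1-b^2)^{-1/2}$. Then

$$
dX=\gamma^{d+2}\,dt\,d^db,\qquad \sigma=\gamma\gamma'\,[\cosh(t-t')-b\cdot b'].
$$

With $q=e^{-|t-t'|}$, $\beta=b\cdot b'$ and $\kappa=1/(\gamma\gamma')$, an internal line contributes

$$
(2\kappa q)^{\Delta_e}h_e(q),\qquad h_e(q)=(1-2\beta q+q^2)^{-\Delta_e}\,g_e\!\left(\frac{4\kappa^2q^2}{(1-2\beta q+q^2)^2}\right). \tag{9}
$$

A leg ending at $x_i=e^{t'}\hat n$, with $|\hat n|=1$, gives the same expression with $g=1$, $b'=\hat n$ and $\gamma'=1$. We drop the accompanying factor $(2|x_i|)^{-\Delta_i}$.

For an internal line the Cauchy–Schwarz inequality gives $|\beta|+\kappa\le1$. The argument of $g_e$ lies in $[1,\infty)$ only if $\frac12(q+q^{-1})\in[\beta-\kappa,\beta+\kappa]\subset[-1,1]$, which forces $|q|=1$. The zeros of $1-2\beta q+q^2$ also lie on the unit circle. Hence, for lines and legs alike:

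(i) $h_e$ is holomorphic in $|q|<1$. By compactness it is bounded on each smaller disc, uniformly in $b$ and $b'$.

(ii) $h_e$ is a power series in $\beta q$ and $q^2$. Its coefficient of $q^N$ is therefore a polynomial in $\beta$ of degree at most $N$ and of parity $(-1)^N$.

We use two frames for the external points. In both, $x_2=\hat n$ and $x_3=e^T\hat n'$, with $T>0$ and $\hat n\cdot\hat n'=\cos\theta$. Set $\zeta=e^{-T+i\theta}$.

- In the *$\rho$-frame*, $x_1=-x_2$ and $x_4=-x_3$, so that $\zeta=\rho$.
- In the *$z$-frame*, $x_1=0$ and $x_4=\infty$, so that $\zeta=z$. Legs 1 and 4 then contribute $(e^{-t}/\gamma)^{\Delta_1}$ and $(e^{t-T}/\gamma)^{\Delta_4}$ in place of (9).

Let $\mathcal W(T,\theta)$ be the integral of the product of these factors. Up to a constant it equals $\mathcal G$ in the $z$-frame, and $v^{(\Delta_{34}-\Delta_{12})/4}\mathcal G$ in the $\rho$-frame.

In either frame, add to the graph two nodes $L$ and $R$, with times $t_L=0$ and $t_R=T$. Legs ending at time $0$ become lines to $L$, and legs ending at time $T$ become lines to $R$. Legs ending at $x=0$ or $x=\infty$ are not counted as lines. A *bond* is a set $B$ of nodes, containing $R$ but not $L$, such that $B$ and its complement are both connected in this enlarged graph. We call $U=V\setminus B$ a *cut of the frame*, and write $\mathbf 1_B$ for the indicator function of $B$.

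First we decompose the time integrations. Consider the space of all times $(t_w,t_R)$ with $t_R\ge0$. The hyperplanes on which the two ends of a line have equal times divide it into closed cones, which we call chambers. We claim that each chamber is a finite union, with overlaps of measure zero, of cones

$$
t=t^0+\sum_{k=0}^{m}a_k\mathbf 1_{B_k},\qquad a_k\ge0,\quad t^0\in\Phi_0. \tag{10}
$$

Here $\Phi_0$ is a face of the chamber on which $t_R=0$, and the $B_k$ are distinct bonds with $\mathbf 1_{B_k}$ in the chamber. The sum is direct, so $m\le|V|$.

To see this, let $\Phi$ be any face, possibly the chamber itself, on which $t_R$ does not vanish identically. Choose $t$ in its relative interior. Let $D$ be the set of nodes that can be reached from $L$ along paths on which $t$ never increases. Since $t_R>0$, we have $R\notin D$. Let $B$ be the connected component of $R$ in the complement of $D$. Every other component is adjacent to the connected set $D$, so $B$ is a bond.

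Every line leaving $B$ ends in $D$, and by the definition of $D$ its end in $B$ is strictly later. Thus $\mathbf 1_B$ satisfies all the equalities and inequalities that define $\Phi$. Moving from a point of $\Phi$ in the direction $-\mathbf 1_B$ lowers $t_R$, so one leaves $\Phi$ through a facet $\Phi'$ that does not contain $\mathbf 1_B$. Therefore $\Phi$ is the union of the cones $\Phi'+\mathbf R_+\mathbf 1_B$, whose overlaps have lower dimension. Induction on the dimension proves the claim. This is the pulling construction of polyhedral geometry [14], applied with bonds.

On the cone (10) we have

$$
T=\sum_ka_k,\qquad q_e=q_e^0\prod_{k:\ e\ \text{leaves}\ B_k}q_k,\qquad q_k=e^{-a_k}, \tag{11}
$$

where $q_e^0\le1$ depends only on $t^0$. The explicit powers in (9), together with the legs at $0$ and $\infty$ if present, depend on $a_k$ through the factor $q_k^{\tau_k}$. Here $\tau_k$ is the weight (6) of $V\setminus B_k$.

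Next we integrate over the large $a_k$. Fix $\delta>0$ and let $T>T_0=(|V|+1)\delta$. Split each cone according to the set $J$ of indices with $a_k\ge\delta$, which cannot be empty. Let $\omega$ denote the other variables, namely the $b_w$, $t^0$ and the $a_k$ with $k\notin J$. The integrand is

$$
\prod_{k\in J}q_k^{\tau_k}\;f(q;\omega),\qquad q=(q_k)_{k\in J}.
$$

The function $f$ depends on $q$ only through the $h_e$ of lines that leave some $B_k$ with $k\in J$. Let $f^0(\omega)$ be its value when $q=0$ and all $g_e=1$. By (i) and the boundedness of the $g_e$, we have $|f|\le Cf^0$ for $|q_k|\le e^{-\delta/2}$. Cauchy's inequalities give

$$
f=\sum_{N\in\mathbf N_0^J}f_N(\omega)\,q^N,\qquad |f_N|\le Cf^0\,e^{\delta|N|/2}. \tag{12}
$$

The function $f^0$ is integrable. Indeed, for $g_e=1$ and $0\le q_e<1$ we have $h_e\ge4^{-\Delta_e}$. Also, the $a_k$ with $k\in J$ range over a bounded simplex whose volume is bounded below independently of $\omega$. Hence $\int f^0d\omega\le C'I<\infty$.

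This integral is also independent of $\theta$. For $k\in J$, rotate $\hat n'$ together with all $b_w$, $w\in B_k$. This changes only the variables $\beta$ of lines leaving $B_k$, and $f^0$ does not depend on them.

We may therefore integrate (12) term by term. Put $E_k=\tau_k+N_k$ and $T_\omega=|J|\delta+\sum_{k\notin J}a_k\le T_0$. The simplex integral is a convolution of exponentials, so the region under study contributes a constant times

$$
\sum_Ne^{-\delta\sum_{k\in J}E_k}\int d\omega\,f_N(\omega)\oint\frac{ds}{2\pi i}\,\frac{e^{s(T-T_\omega)}}{\prod_{k\in J}(s+E_k)}. \tag{13}
$$

The contour encloses all the poles.

The $E_k$ lie in finitely many progressions of step one, so unequal poles stay a fixed distance apart. The residue at $s=-E$ is thus $e^{-ET}$ times a polynomial in $T$. Its degree is less than the order of the pole, and its coefficients are bounded by $Ce^{ET_0}$ uniformly in $N$ and $\omega$. By (12) the sum over $N$ converges geometrically. Adding the finitely many regions, we obtain

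$$
\mathcal W=\sum_Ee^{-ET}P_E(T,\theta). \tag{14}
$$

The $P_E$ are polynomials in $T$ of degree at most $|V|$, with coefficients bounded by $Ce^{ET_0}$ uniformly in $\theta$. They are fixed by the asymptotics of $\mathcal W$ as $T\to\infty$, so they do not depend on $\delta$. The bound therefore holds for every $T_0>0$, with $C$ depending on $T_0$. Thus (14) is valid for all $T>0$, and it continues $\mathcal W$ to $\mathrm{Re}\,T>0$.

To find the angular dependence, fix $k\in J$ and apply $O\in O(d)$ to $\hat n'$ and to all $b_w$ with $w\in B_k$. By (ii) and (11), the $N$th term of (13) is a polynomial in the entries of $O$, of degree at most $N_k$ and of parity $(-1)^{N_k}$. The substitution $O\to-O$ amounts to $\theta\to\theta+\pi$. Hence this term contains the harmonic $e^{ij\theta}$ only if $N_k\in|j|+2\mathbf N_0$ for every $k\in J$. For the $j$th harmonic $P_{E,j}$ of $P_E$ this means

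$$
\deg_TP_{E,j}<\#\{U:\ E-|j|-\tau_U\in2\mathbf N_0\}, \tag{15}
$$

where $U$ runs over the cuts of the frame. If the set is empty, then $P_{E,j}=0$.

When $E-|j|-\tau\in2\mathbf N_0$, the function $e^{-ET+ij\theta}$ is $(\zeta\bar\zeta)^{\tau/2}$ times a monomial in $\zeta,\bar\zeta$ of degree $E-\tau$. Also $T=-\frac12\ln\zeta\bar\zeta$. So (14) and (15) say that

$$
\mathcal W=\sum_U(\zeta\bar\zeta)^{\tau_U/2}(\ln\zeta\bar\zeta)^{p_U}\,\tilde F_U(\zeta,\bar\zeta). \tag{16}
$$

The sum, and the count that defines $p_U$, run over the cuts of the frame. The bound on the coefficients makes $\tilde F_U$ holomorphic in the unit bidisc. It is symmetric because $\mathcal W$ is even in $\theta$.

The $\tilde F_U$ are unique. Taking $\zeta$ around the origin $k$ times at fixed $\bar\zeta$ turns the prefactors in (16) into

$$
(\zeta\bar\zeta)^{\tau_U/2}\,e^{i\pi k\tau_U}\,(\ln\zeta\bar\zeta+2\pi ik)^{p_U}. \tag{17}
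$$

With as many consecutive values of $k$ as there are cuts, this is an invertible matrix of confluent Vandermonde type.

The ratio $u/(\rho\bar\rho)$ and the variable $v$ are holomorphic and nowhere zero in the $\rho$-bidisc. So (16) may be rewritten in terms of $u$ and $\ln u$. The lower powers of the logarithm that this produces are absorbed by earlier cuts. We have thus proved analyticity, though with too many cuts.

It remains to remove the cuts that are not admissible, which we do by comparing frames. The cuts of the $z$-frame are $\emptyset$, $V$, and those $U$ with both sides connected for which $w_2\in U$ and $w_3\notin U$. Interchanging $1\leftrightarrow2$ or $3\leftrightarrow4$ gives two further $z$-frames, whose non-trivial cuts separate $w_1$ from $w_3$ and $w_2$ from $w_4$, respectively. Either interchange sends $(u,v)$ to $(u/v,1/v)$ and multiplies $\mathcal G$ by a power of $v$. The weights that actually occur, taken modulo 2, are therefore the same in all three frames.

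Multiply each internal line by $\sigma_e^{-\epsilon_e}$ with small $\epsilon_e>0$. This shifts $\Delta_e$ in (6) and only decreases $I$, so everything above still applies. For a dense set of $\epsilon$, two weights are congruent modulo 2 only if the cuts sever the same internal lines. Since the graph is connected, such cuts are equal or complementary.

For such $\epsilon$, let $U\ne\emptyset,V$ be a cut of the first $z$-frame with $\tilde F_U\neq0$. Its weight must occur modulo 2 in the other two frames. The partition $\{U,V\setminus U\}$ must then also separate $w_1$ from $w_3$ and $w_2$ from $w_4$. Hence $U$ is admissible, and (15) holds in the $z$-frame with admissible cuts only.

To reach $\epsilon=0$, choose $\Lambda>0$ outside the progressions $\tau_U+\mathbf N_0$, $U\subset V$, at $\epsilon=0$. Let $\mathcal W_j^\Lambda(T)$ be the part of the $j$th harmonic of (14) with $E<\Lambda$. It is given by (13) with a contour enclosing only the poles with $E_k<\Lambda$. This contour can be chosen independently of $N$ and of small $\epsilon$. The bound (12) holds uniformly in $\epsilon$, with $f^0$ taken at $\epsilon=0$. By dominated convergence, $\mathcal W_j^\Lambda$ and its $T$-derivatives are continuous at $\epsilon=0$. For the dense set above we have shown that

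$$
\prod_{U\ \rm admissible}\ \ \prod_{n\ge0:\ \tau_U+|j|+2n<\Lambda}\bigl(\partial_T+\tau_U+|j|+2n\bigr)\,\mathcal W_j^\Lambda=0. \tag{18}
$$

So (18) also holds at $\epsilon=0$. As $\Lambda$ can be arbitrarily large, this is exactly (15) with admissible cuts only. It gives (7) near $(u,v)=(0,1)$.

By uniqueness, the $\rho$-frame shows that each $F_U$ is an integer power of $\rho\bar\rho$ times a function holomorphic in the whole bidisc. Since $F_U$ is regular at the origin, any negative power divides out of the Taylor series. This proves (A) for large $\mathrm{Re}\,\lambda_e$. All estimates were locally uniform in $\lambda$, so the $F_U$ are holomorphic in $\lambda$ there.

We now continue in $\lambda$, at first for real external points. We use the theorem of Atiyah and of Bernstein and Gelfand [15] in the following form. Let $\phi_e\ge0$ be finitely many real analytic functions, none identically zero, on a connected analytic manifold, and consider test functions supported in a fixed compact set. Then there is a finite product $\Pi(\lambda)$ of reciprocal $\Gamma$-functions of affine forms such that $\Pi\prod_e\phi_e^{\lambda_e}$ is an entire family of distributions. For $\lambda$ in a compact set, it is bounded by a fixed $C^k$ norm of the test function.

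Take $\phi_e=1-\sigma_e^{-2}$. By the hypergeometric connection formulae, $g_e$ is a finite sum of shifted powers of $\phi_e$ and their $\lambda_e$-derivatives, with smooth coefficients. So the theorem applies to products of the $g_e$.

Insert at each vertex a partition of unity subordinate to unit balls, with bounded overlap and uniformly bounded derivatives. For each assignment of balls to the vertices, link two vertices if the centers are within distance 3, and call the resulting classes groups. Move each group by its own isometry into one fixed compact set. The lines inside the groups then form one of finitely many distributions to which the theorem applies, so a single $\Pi$ serves for all of them.

The lines between different groups, and the legs, are smooth. Each of their derivatives is bounded by a constant times $\sigma_e^{-\Delta_e}$ or $K_i$. To see this, note that in embedding coordinates $\sigma_e$ is a bilinear form given by a Lorentz matrix, and $K_i^{-1/\Delta_i}$ is a linear form given by a null vector. In both cases all components are bounded by the time component, which on the compact set is comparable to the form itself.

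Each term of $\Pi W$ is therefore entire, and is bounded by a constant times the integral of the integrand of $I$ over the chosen balls. Summing, $\Pi W$ is entire and $|\Pi W|\le CI$, locally uniformly in $\lambda$. By (14) with $g_e=1$, the integral $I$ is bounded in the $\rho$-frame for $1\le T\le2$ and all $\theta$.

The extension to complex $T$ is an argument of Hartogs–Siciak type [16]. Expand

$$
\Pi\,\mathcal W=\sum_\nu A_\nu(T,\theta)\,(\lambda-\lambda^0)^\nu \tag{19}
$$

about a point $\lambda^0$ whose closed unit polydisc lies in the region of large real parts. The $A_\nu$ are holomorphic in $\mathrm{Re}\,T>0$, and bounded on compact sets uniformly in $\nu$ and $\theta$. On $1\le T\le2$ they obey $|A_\nu|\le C_MM^{-|\nu|}$ for every $M>1$.

Now $\ln|A_\nu|$ is subharmonic. Take a compact set, and a rectangle in the half-plane that contains it and $[1,2]$ in its interior. On the compact set, the harmonic measure of $[1,2]$ relative to the rectangle is at least some $\eta>0$. The two-constants theorem [16] gives $|A_\nu|\le C'_MM^{-\eta|\nu|}$ there. As $M$ is arbitrary, (19) converges for all $\lambda$ and all $\mathrm{Re}\,T>0$.

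Consider (16) in the $\rho$-frame, now with admissible cuts only. Inverting (17) expresses $\Pi\tilde F_U$ on a torus $|\rho|=|\bar\rho|=r<1$ through finitely many values $\Pi\mathcal W(T-i\pi k,\theta+\pi k)$, with bounded coefficients that do not depend on $\lambda$. By Cauchy's formula, the coefficient of $\rho^m\bar\rho^{\bar m}$ in $\Pi\tilde F_U$ is entire in $\lambda$. It is $O(r^{-m-\bar m})$ for every $r<1$, locally uniformly in $\lambda$. Hence $\Pi F_U$ is holomorphic in $\Omega$ and entire in $\lambda$, and (7) holds identically in $\lambda$.

Laurent coefficients, whether iterated or along a generic ray, are contour integrals that avoid the zeros of $\Pi$. They all satisfy (7), and so does the renormalized graph. A convergent graph is, by dominated convergence, the limit of $W$ along a generic positive ray, and so it is the constant Laurent coefficient on that ray. This completes the proof of (A).

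We next deduce (B). We use the Calogero–Sutherland form of the Casimir equation, and an estimate modeled on Gangolli's for Harish-Chandra series [17]. Put $\vartheta=\rho\partial_\rho=z\sqrt{1-z}\,\partial_z$, $\alpha=-\Delta_{12}/2$ and $\alpha'=\Delta_{34}/2$. The Casimir operator of [18] can be written as

$$
\mathcal D=\mu^{-1}(\vartheta\mu\vartheta+\bar\vartheta\mu\bar\vartheta)-\alpha\alpha'(z+\bar z),\qquad \mu=(z^{-1}-\bar z^{-1})^{d-2}\,u^{-1}v^{\alpha+\alpha'+\frac12}. \tag{20}
$$

Up to a constant, $\mu=\mu_0\psi^2$ with

$$
\mu_0=\frac{(\rho^{-1}-\bar\rho^{-1})^{d-2}}{\rho\bar\rho},\qquad \psi^2=(1-\rho\bar\rho)^{d-2}(1+\rho)^2(1+\bar\rho)^2\,v^{\alpha+\alpha'+\frac12}.
$$

It follows that $\psi\mathcal D\psi^{-1}=\mathcal D_0+Q$, where

$$
\mathcal D_0=\vartheta^2+\bar\vartheta^2-\vartheta-\bar\vartheta+(d-2)\frac{\bar\rho\vartheta-\rho\bar\vartheta}{\rho-\bar\rho},\qquad Q=-\frac{\mathcal D_0\psi}{\psi}-\alpha\alpha'(z+\bar z). \tag{21}
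$$

The function $\psi$ is symmetric, holomorphic and nowhere zero in the bidisc. So $Q$ is symmetric and holomorphic there, and it vanishes at the origin. With $\rho=re^{i\theta}$, write $Q=\sum_{k\ge1}r^kQ_k(\theta)$. The norms $\|Q_k\|=\max_\theta|Q_k|$ grow subexponentially, meaning that they are $O(e^{\varepsilon k})$ for every $\varepsilon>0$.

Let $\tau$ be complex, with $\mathrm{Re}\,\tau-d+2\ge\eta_0>0$. Let $Y_\ell$ be the polynomials in $\cos\theta$ that are orthonormal for $\sin^{d-2}\theta\,d\theta$ on $[0,\pi]$. For integers $m\ge\bar m\ge0$ put $\mathbf m=(m,\bar m)$, and call $m+\bar m$ its level. The functions

$$
e_{\mathbf m}=r^{\Delta}Y_\ell,\qquad \Delta=\tau+m+\bar m,\quad \ell=m-\bar m,
$$

diagonalize $\mathcal D_0$, with eigenvalues $\chi_{\mathbf m}=\frac12[\Delta(\Delta-d)+\ell(\ell+d-2)]$. Raising $m$ by one adds $\tau+2m$ to the eigenvalue, and raising $\bar m$ by one adds $\tau+2\bar m+2-d$. So if $\mathbf m'\ge\mathbf m$ componentwise and the levels differ by $N$, then $|\chi_{\mathbf m'}-\chi_{\mathbf m}|\ge\eta_0N$.

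Multiplication by $\rho\bar\rho$ or by $\rho+\bar\rho$ strictly raises $\mathbf m$ in this partial order, and hence so does $Q$. There is thus a unique triangular matrix $Z$ with unit diagonal such that $(\mathcal D_0+Q)Z=Z\mathcal D_0$. Its columns are the radial expansions [2] of the suitably normalized blocks, $\psi G_{\Delta,\ell}=\sum_{\mathbf m'}Z_{\mathbf m'\mathbf m}e_{\mathbf m'}$. The matrix and its inverse obey

$$
(\chi_{\mathbf m}-\chi_{\mathbf m'})Z_{\mathbf m'\mathbf m}=(QZ)_{\mathbf m'\mathbf m},\qquad(\chi_{\mathbf m'}-\chi_{\mathbf m})(Z^{-1})_{\mathbf m'\mathbf m}=(Z^{-1}Q)_{\mathbf m'\mathbf m}. \tag{22}
$$

In a given column of $Z$, or a given row of $Z^{-1}$, let $s_N$ be the Euclidean norm of the entries $N$ levels from the diagonal. Then $s_0=1$, and (22) gives

$$
\eta_0N\,s_N\le\sum_{k=1}^N\|Q_k\|\,s_{N-k}. \tag{23}
$$

So $s_N$ is at most the $N$th Taylor coefficient of $\exp\bigl(\sum_k\|Q_k\|x^k/(\eta_0k)\bigr)$, which is holomorphic for $|x|<1$. The entries of both $Z$ and $Z^{-1}$ therefore grow subexponentially with the difference of levels, uniformly in the column or row and in $\tau$.

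Let $F$ be symmetric and holomorphic in the bidisc. The coefficients of $\psi r^\tau F$ in the basis $e_{\mathbf m}$ grow subexponentially with the level. So do the coefficients $c_{\mathbf m}(\tau)$ obtained from them by applying $Z^{-1}$.

On the other hand, $r^{-\tau}e_{\mathbf m}$ is a homogeneous polynomial in $\rho,\bar\rho$. For $|\rho|,|\bar\rho|\le r_0<1$ it is bounded by $r_0^{m+\bar m}\max|Y_\ell|$, and $\max|Y_\ell|$ grows polynomially. The double series $\sum c_{\mathbf m}Z_{\mathbf m'\mathbf m}e_{\mathbf m'}$ thus converges absolutely. Summing it in the two orders gives

$$
r^\tau F=\sum_{\mathbf m}c_{\mathbf m}(\tau)\,G_{\tau+m+\bar m,\;m-\bar m}. \tag{24}
$$

The terms are holomorphic in $\tau$ and the bounds are locally uniform. We may therefore differentiate (24) with respect to $\tau$, which produces the powers of $\ln r$. Applying this to each term of (7) proves (B).

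Finally we show that (5) implies $I<\infty$. Related power counting appears in [7,9]. Use geodesic polar coordinates $(\varrho_w,n_w)$ with $n_w\in S^d$, and regard the $x_i$ as points of $S^d$. At each integer depth $k\ge1$, take the four boundary points and the vertices with $\varrho_w\ge k$. Divide them into clusters, the classes generated by the relation $|n-n'|\le e^{-k}$. Let $k(\cdot,\cdot)$ be the last depth at which two points share a cluster, or zero if there is none. The formula $\sigma=\cosh(\varrho-\varrho')+\frac12\sinh\varrho\,\sinh\varrho'\,|n-n'|^2$ and its boundary limit give

$$
\sigma_{ww'}^{-1}\le Ce^{-\varrho_w-\varrho_{w'}+2k(w,w')},\qquad K_i\le Ce^{-\Delta_i[\varrho_{w_i}-2k(w_i,x_i)]}. \tag{25}
$$

Fix the pattern of clusters at all depths, and place the vertices one at a time. The vertex $w$ is confined to a volume $Ce^{d(\varrho_w-k)}$, where $k$ is the last depth at which it shares a cluster with a boundary point or an earlier vertex. In total, the volume supplies one factor $e^d$ for each cluster without a boundary point.

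Combining this with (25), the contribution of the pattern to $I$ is bounded by a constant times a product over clusters. A cluster with vertex set $S\ne\emptyset$ gives

- $e^{d-\Delta(S)}$ if it contains no boundary point;
- $e^{2\Delta_i-\Delta(S)}$ if it contains $x_i$ and $w_i$;
- $e^{-\Delta(S)}$ if it contains $x_i$ but not $w_i$.

Clusters with several boundary points occur only at boundedly many depths and affect only the constant. By (5), a pattern whose deepest vertex reaches depth $k$ is exponentially small in $k$. The number of such patterns is polynomial in $k$, because clusters can only split or lose points as the depth grows. Hence $I$ converges.

In conclusion, the absence of non-analytic terms found in [3] for the exchange graph holds for every infrared finite scalar graph. It follows from properties (i) and (ii) of the propagators and needs no special hypergeometric identity. The same argument gives the possible twists, bounds the powers of $\ln u$, and yields convergence in the full radial bidisc.

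We have not shown that every admissible cut contributes, and we have not constructed the Mellin amplitudes to which the conjectures of [7] refer. What (7) proves is the position space statement that no other exponents occur. Fields with spin and derivative vertices, including those generated by a change of renormalization scheme, are not treated here.
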